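\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}^{m,2}}

\begin{document}

\title{An elementary proof of the rate of convergence\\ of M-type smoothing splines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smoothing splines built on a convex, possibly non-smooth, loss are known to converge at the least-squares rate. The difficulty in proving this is a nonlinear remainder that has to be controlled over a whole Sobolev ball. We give a short proof whose only probabilistic tools are the variance of a sum of independent variables and Markov's inequality. Monotonicity of the score bounds the remainder from below by its value at a step function, and each step is then handled by completing a square. No entropy bound, symmetrization, contraction or exponential inequality is needed. The argument dispenses with one of the original assumptions, and it extends in a few lines to derivatives, super-convergence, auxiliary scale estimates and random designs.
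\end{abstract}

\section{Introduction}

Suppose that responses $Y_1,\ldots,Y_n$ are recorded at fixed points $t_1,\ldots,t_n\in[0,1]$ according to
\begin{equation}\label{eq:model}
Y_i=f_o(t_i)+\epsilon_i,\quad (i=1,\ldots,n),
\end{equation}
with independent and identically distributed errors $\epsilon_i$. The unknown $f_o$ belongs to the Sobolev space $\W=\W([0,1])$, $m\ge1$, whose members have an absolutely continuous derivative of order $m-1$ and a square-integrable derivative of order $m$. Given a loss $\rho:\mathbb{R}\to\mathbb{R}$ and a number $\lambda=\lambda_n>0$, an M-type smoothing spline \citep{Huber1979} is any minimizer $\widehat f_n$ over $\W$ of
\begin{equation}\label{eq:L}
L_n(f)=\frac1n\sum_{i=1}^n\rho\big(Y_i-f(t_i)\big)+\lambda\int_0^1|f^{(m)}(x)|^2dx .
\end{equation}
Least-squares, Huber, quantile and expectile smoothing splines are all of this form.

Rates of convergence were obtained by \citet{Cox1983} for smooth losses, by \citet{vdG2002} for Lipschitz losses and by \citet{Shang2010} for losses with a Lipschitz derivative. Working with reproducing kernels, \citet{K2020} showed for general convex losses that the squared error is $O_P(\lambda+(n\lambda^{1/2m})^{-1})$. This is Theorem~2 of that paper, its main result, and it is the statement that we prove here. For a general loss, $L_n$ is no longer quadratic, and the remainder left by its linear approximation must be controlled uniformly over an infinite-dimensional ball. The most economical treatment of this remainder that we know is that of \citet{K2026}, who uses symmetrization and the contraction principle \citep[Theorem~4.12]{LT1991}. That work concerns random designs and norm penalties, but its method can be adapted to \eqref{eq:L}. We take it as our benchmark; the current arXiv version of \citet{K2020} prints only the proof of existence.

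We replace these empirical process inequalities by two observations. First, each summand of the remainder is nonnegative and can only decrease when its argument moves towards zero. The estimation error may therefore be replaced, on each interval of a partition, by its value of least modulus there, which leaves one real parameter per interval (Lemma~\ref{lem:step}). Second, the remainder is an integral with respect to this parameter, and completing a square under the integral sign bounds it for all small values of the parameter at once (Lemma~\ref{lem:cell}). Each lemma takes a few lines to prove, and no result about M-estimators, splines or empirical processes is invoked.

The other ingredients are borrowed. The $\lambda$-dependent norm and the treatment of the linear term come from \citet{EL2006,EL2009} and are also the framework of \citet{K2020}. Localization by convexity is standard \citep{HP1993,vdG2002}, as is the integral form of the remainder \citep{Knight1998}. That a nonnegative remainder needs only a lower bound is a theme of \citet{Mendelson2018}. Existence is obtained by the projection argument of \citet{KW1971}. Our contribution is the pair of lemmas above, which we have not seen used for this problem.

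\section{Main results: existence and rates of convergence}

Results and conditions are numbered as in \citet{K2020}, and the proofs are in the appendices. Write $\langle\cdot,\cdot\rangle_2$ and $\|\cdot\|_2$ for the inner product and norm of $\mathcal L^2([0,1])$. Put $h=\lambda^{1/2m}$ and give $\W$ the Hilbert norm defined by
\begin{equation*}
\|g\|_{m,\lambda}^2=\|g\|_2^2+\lambda\|g^{(m)}\|_2^2 .
\end{equation*}
We need two textbook facts about $g\in\W$. One is Taylor's formula,
\begin{equation}\label{eq:taylor}
g(t)=p(t)+\langle\phi_t,g^{(m)}\rangle_2,\qquad \phi_t(x)=\frac{(t-x)^{m-1}}{(m-1)!}\,\mathcal I(x\le t),
\end{equation}
where $p$ is a polynomial of degree less than $m$. The other is the interpolation inequality \citep[Theorem~5.2]{AF2003}: there is a constant $c_m\ge1$, depending only on $m$, such that
\begin{equation}\label{eq:interp}
h^k\|g^{(k)}\|_2\le c_m\|g\|_{m,\lambda},\qquad (0\le k\le m,\ 0<\lambda\le1).
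\end{equation}
For $h=1$ this follows from \eqref{eq:taylor}, because the derivatives of $g-p$ of orders $0,\ldots,m$ have $\mathcal L^2$-norm at most $\|g^{(m)}\|_2$, and differentiation is bounded on the polynomials of degree less than $m$. For general $h$, rescale this case to each of $\lceil1/h\rceil$ equal subintervals, whose length lies in $[h/2,h]$, and add the squares.

The first result settles existence. It contains Theorem~1 of \citet{K2020} and also covers asymmetric losses.

\begin{theorem}\label{thm:exist}
If $\rho$ is lower semicontinuous and $\rho(x)\to\infty$ as $|x|\to\infty$, then $L_n$ attains its infimum over $\W$.
\end{theorem}

For the rate of convergence, \citet{K2020} imposes the following conditions.

\begin{itemize}
\item[(A1)] $\rho$ is convex, and $\psi(x)$ is a subgradient of $\rho$ at $x$ for every $x$.
\item[(A2)] For some $\kappa>0$ and $M_1<\infty$, $|\psi(x+u)-\psi(x)|\le M_1$ whenever $x\in\mathbb R$ and $|u|<\kappa$.
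\item[(A3)] For some $M_2<\infty$ and all sufficiently small $|u|$,
\[
\E\{|\psi(\epsilon_1+u)-\psi(\epsilon_1)|^2\}\le M_2|u|.
\]
\item[(A4)] $\psi(\epsilon_1)$ has mean zero and variance at most $\tau^2<\infty$, and for some $\xi>0$,
\[
\E\{\psi(\epsilon_1+u)\}=\xi u+o(u),\quad\text{as } u\to0.
\]
\item[(A5)] For some $M_3<\infty$, every $n\ge2$ and every absolutely continuous $f$,
\[
\Big|\frac1n\sum_{i=1}^nf(t_i)-\int_0^1f(t)dt\Big|\le\frac{M_3}{n}\int_0^1|f'(t)|dt .
\]
\end{itemize}

Condition (A2) plays no part in our argument.

\begin{theorem}\label{thm:rate}
Let (A1) and (A3)--(A5) hold, and let $\lambda\to0$ and $n\lambda^{1/m}\to\infty$. Then M-type smoothing splines exist, and every sequence of them satisfies
\begin{equation}\label{eq:rate}
\|\widehat f_n-f_o\|_{m,\lambda}^2=O_P\big(\lambda+(n\lambda^{1/2m})^{-1}\big).
\end{equation}
\end{theorem}

Theorem~2 of \citet{K2020} asserts \eqref{eq:rate} for some sequence of minimizers, under (A1)--(A5), $\lambda\to0$ and $n\lambda^{3/(2m)-1/(4m^2)}\to\infty$. Since $3/(2m)-1/(4m^2)>1/m$, it is contained in Theorem~\ref{thm:rate}. Our proof bounds the errors of all minimizers by a single random variable on a single event, so it does not matter how $\widehat f_n$ is selected.

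The wider range of $\lambda$ is also within reach of the contraction method. That method uses (A2) to make the remainder Lipschitz, whereas Theorem~\ref{thm:rate} applies, for instance, to $\rho(x)=x^4$ with Gaussian errors, for which (A2) fails. One may also keep (A2) and omit (A3). Indeed, since $\psi$ is monotone, (A2) and (A4) bound the expectation in (A3) by $M_1|\E\{\psi(\epsilon_1+u)\}|=O(|u|)$.

The statements about derivatives and super-convergence follow at once.

\begin{cor}\label{cor:der}
In the setting of Theorem~\ref{thm:rate} with $\lambda\asymp n^{-2m/(2m+1)}$,
\[
\|\widehat f_n^{(k)}-f_o^{(k)}\|_2^2=O_P\big(n^{-2(m-k)/(2m+1)}\big),\quad(k=0,\ldots,m).
\]
\end{cor}

\begin{cor}\label{cor:super}
In the setting of Theorem~\ref{thm:rate}, let $f_o\in\mathcal W^{2m,2}$ have derivatives of orders $m,\ldots,2m-1$ that vanish at $0$ and $1$. Then
\[
\|\widehat f_n-f_o\|_{m,\lambda}^2=O_P\big(\lambda^2+(n\lambda^{1/2m})^{-1}\big).
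\]
\end{cor}

Next, let the residuals in \eqref{eq:L} be divided by a scale estimate $\widehat\sigma>0$, which may depend on the data in any way, and call a resulting minimizer $\widehat f_{n,\widehat\sigma}$. The conditions are now as follows, for some constant $\sigma>0$.

\begin{itemize}
\item[(B1)] $\rho$ is convex with a Lipschitz derivative $\psi$. For each $b>0$ there is a finite $K_b$ such that $|\psi(sx)-\psi(s'x)|\le K_b|s-s'|$ whenever $x\in\mathbb R$ and $s,s'>b$.
\item[(B2)] (A4) holds with $\epsilon_1/\sigma$ in place of $\epsilon_1$.
\item[(B3)] $\widehat\sigma-\sigma=O_P(n^{-m/(2m+1)})$.
\end{itemize}

Our (B2) includes a finite variance for $\psi(\epsilon_1/\sigma)$. This is implicit in \citet{K2020}, where $\psi$ is regarded as bounded. We state it because (B1) alone admits $\psi=\operatorname{arsinh}$.

\begin{theorem}\label{thm:scale}
Let (B1)--(B3) and (A5) hold, and let $\lambda\to0$ and $n\lambda^{1/m}\to\infty$. Then minimizers $\widehat f_{n,\widehat\sigma}$ exist, and every sequence of them satisfies \eqref{eq:rate}.
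\end{theorem}

Finally, the design may be random.

\begin{itemize}
\item[(A5$'$)] The design points are an i.i.d.\ sample, independent of the errors, from a density on $[0,1]$ that is bounded below by some $\gamma>0$.
\end{itemize}

\begin{theorem}\label{thm:random}
Theorem~\ref{thm:rate} remains true with (A5$\,'$) in place of (A5).
\end{theorem}

\section{Concluding remarks}

The passage from least squares to a general convex loss costs only one step function and one variance calculation. The proof of Theorem~\ref{thm:rate} uses the design only through the counts \eqref{eq:count}. It uses the errors only through their independence, the first two moments of $\psi(\epsilon_i)$ and the bounds \eqref{eq:moments}, so they need not be identically distributed if these requirements hold uniformly.

Two questions are not addressed here. One is whether $n\lambda^{1/m}\to\infty$ can be relaxed to the least-squares condition $n\lambda^{1/2m}\to\infty$. We need the stronger condition to keep the estimation error uniformly small, because (A3) and (A4) are local. The other is the extension to several predictors, where the oscillation of a function on a cell is no longer controlled by the $\mathcal L^2$-norm of its gradient.

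\begin{thebibliography}{99}

\bibitem[Adams and Fournier(2003)]{AF2003}
Adams RA, Fournier JJF (2003) Sobolev Spaces, 2nd edn. Academic Press, Amsterdam

\bibitem[Cox(1983)]{Cox1983}
Cox DD (1983) Asymptotics for M-type smoothing splines. Ann Statist 11:530--551

\bibitem[Eggermont and LaRiccia(2006)]{EL2006}
Eggermont PPB, LaRiccia VN (2006) Uniform error bounds for smoothing splines. arXiv:math/0612776

\bibitem[Eggermont and LaRiccia(2009)]{EL2009}
Eggermont PPB, LaRiccia VN (2009) Maximum Penalized Likelihood Estimation, Volume II: Regression. Springer, New York

\bibitem[Hjort and Pollard(1993)]{HP1993}
Hjort NL, Pollard D (1993) Asymptotics for minimisers of convex processes. Technical report, arXiv:1107.3806

\bibitem[Huber(1979)]{Huber1979}
Huber PJ (1979) Robust smoothing. In: Launer RL, Wilkinson GN (eds) Robustness in Statistics. Academic Press, New York, pp 33--47

\bibitem[Kalogridis(2020)]{K2020}
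Kalogridis I (2020) Asymptotics for M-type smoothing splines with non-smooth objective functions. arXiv:2002.04898

\bibitem[Kalogridis(2026)]{K2026}
Kalogridis I (2026) Generalized nonparametric regression in reproducing kernel Hilbert spaces: Consistency and rates of convergence. arXiv:2606.22993

\bibitem[Kimeldorf and Wahba(1971)]{KW1971}
Kimeldorf G, Wahba G (1971) Some results on Tchebycheffian spline functions. J Math Anal Appl 33:82--95

\bibitem[Knight(1998)]{Knight1998}
Knight K (1998) Limiting distributions for $L_1$ regression estimators under general conditions. Ann Statist 26:755--770

\bibitem[Ledoux and Talagrand(1991)]{LT1991}
Ledoux M, Talagrand M (1991) Probability in Banach Spaces. Springer, Berlin

\bibitem[Mendelson(2018)]{Mendelson2018}
Mendelson S (2018) Learning without concentration for general loss functions. Probab Theory Related Fields 171:459--502

\bibitem[Shang(2010)]{Shang2010}
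Shang Z (2010) Convergence rate and Bahadur type representation of general smoothing spline M-estimates. Electron J Statist 4:1411--1442

\bibitem[van de Geer(2002)]{vdG2002}
van de Geer S (2002) M-estimation using penalties or sieves. J Statist Plann Inference 108:55--69

\end{thebibliography}

\section*{Appendix A: Proofs of Theorems~\ref{thm:exist} and \ref{thm:rate}}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\Phi$ be the span of $\phi_{t_1},\ldots,\phi_{t_n}$ in $\mathcal L^2([0,1])$. In the expansion \eqref{eq:taylor} of $f$, replace $f^{(m)}$ by its orthogonal projection on $\Phi$. This preserves every $f(t_i)$ and does not increase the penalty, so we may assume $f^{(m)}\in\Phi$. The pairs $(v,\phi)=((f(t_i))_{i\le n},f^{(m)})$ then form a linear subspace of the finite-dimensional space $\mathbb R^n\times\Phi$. On it the objective $n^{-1}\sum_i\rho(Y_i-v_i)+\lambda\|\phi\|_2^2$ is lower semicontinuous. The hypotheses make $\rho$ bounded below, so the objective also tends to infinity with the norm of $(v,\phi)$. Hence it has a minimum.
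\end{proof}

From now on the hypotheses of Theorem~\ref{thm:rate} are in force, $n$ is so large that $\lambda\le1$, and $\|\cdot\|$ stands for $\|\cdot\|_{m,\lambda}$. Divide $[0,1]$ into the cells
\[
I_j=\Big[\frac{j-1}{N},\frac jN\Big],\quad (j=1,\ldots,N),\qquad N=\Big\lceil\frac{2c_m}{h}\Big\rceil .
\]
By \eqref{eq:interp}, this choice of $N$ gives
\begin{equation}\label{eq:deriv}
\|g'\|_2\le \tfrac12N\|g\|,\qquad (g\in\W).
\end{equation}

\begin{lemma}\label{lem:step}
Let $g\in\W$ and let $a_j$ be the value of least modulus taken by $g$ on $I_j$. Then $a_j$ lies between $0$ and $g(t)$ for every $t\in I_j$, and
\[
\sup_t|g(t)|^2\le3N\|g\|^2,\qquad \|g\|^2\le\frac4N\sum_{j=1}^Na_j^2+2\lambda\|g^{(m)}\|_2^2 .
\]
\end{lemma}

\begin{proof}
Either $g$ has a zero in $I_j$, and then $a_j=0$, or it has constant sign there. This proves the first claim. For $t\in I_j$ we have $|g(t)-a_j|\le\int_{I_j}|g'|$, so the Schwarz inequality gives
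\[
g(t)^2\le2a_j^2+\frac2N\int_{I_j}|g'|^2 .
\]
By $a_j^2\le N\|g\|_2^2$ and \eqref{eq:deriv}, the right side is at most $3N\|g\|^2$. Integrating the same inequality over $I_j$, summing over $j$ and using \eqref{eq:deriv} gives $\|g\|_2^2\le2N^{-1}\sum_ja_j^2+\|g\|^2/2$. Add $\lambda\|g^{(m)}\|_2^2$ to both sides and rearrange.
\end{proof}

Put $X_i(u)=|\psi(\epsilon_i+u)-\psi(\epsilon_i)|$. Since $\psi$ is nondecreasing, the remainder in the linear approximation of the $i$th loss is
\begin{equation}\label{eq:D}
D_i(a):=\rho(\epsilon_i+a)-\rho(\epsilon_i)-a\psi(\epsilon_i)=\int_{\min(a,0)}^{\max(a,0)}X_i(u)\,du .
\end{equation}
In particular, $0\le D_i(a)\le D_i(b)$ whenever $a$ lies between $0$ and $b$. Monotonicity and $\E\{\psi(\epsilon_i)\}=0$ also give $\E\{X_i(u)\}=|\E\{\psi(\epsilon_i+u)\}|$. By (A3) and (A4) there is therefore an $\eta>0$, not depending on $n$, such that
\begin{equation}\label{eq:moments}
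\E\{X_i(u)\}\ge\xi|u|/2,\qquad \E\{X_i(u)^2\}\le M_2|u|,\qquad(|u|\le\eta).
\end{equation}

\begin{lemma}\label{lem:cell}
For every nonempty $J\subset\{1,\ldots,n\}$ there is a random variable $Z_J\ge0$ with $\E\{Z_J\}\le2\eta M_2/\xi$ such that
\[
\sum_{i\in J}D_i(a)\ge\frac{\xi}{8}|J|a^2-Z_J\qquad\text{for all } a\in[-\eta,\eta].
\]
\end{lemma}

\begin{proof}
Let $0<|u|\le\eta$. By \eqref{eq:moments} and independence, $S(u)=\sum_{i\in J}X_i(u)$ has mean $\mu(u)\ge\xi|J||u|/2$ and variance at most $M_2|J||u|$. By Tonelli's theorem,
\[
Z_J=\int_{-\eta}^{\eta}\frac{\{S(u)-\mu(u)\}^2}{2\mu(u)}\,du
\]
has expectation at most $2\eta M_2/\xi$. Now
\[
S\ \ge\ S-\frac{S^2}{2\mu}\ =\ \frac\mu2-\frac{(S-\mu)^2}{2\mu}.
\]
Integrate this over the interval with endpoints $0$ and $a$, and use \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By (A4), $\psi$ takes both positive and negative values. The convex function $\rho$ thus tends to infinity in both directions, and minimizers exist by Theorem~\ref{thm:exist}.

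Put $\delta_n=\lambda+N/n$. Since $N\asymp1/h$, this is the rate in \eqref{eq:rate} up to constants, and
\[
N\delta_n\asymp\lambda^{1-1/2m}+(n\lambda^{1/m})^{-1}\to0 .
\]
For $g\in\W$, \eqref{eq:model} and \eqref{eq:D} give $L_n(f_o-g)-L_n(f_o)=\ell(g)+Q(g)$, where
\[
\ell(g)=\frac1n\sum_{i=1}^n\psi(\epsilon_i)g(t_i)-2\lambda\langle f_o^{(m)},g^{(m)}\rangle_2,\qquad
Q(g)=\frac1n\sum_{i=1}^nD_i(g(t_i))+\lambda\|g^{(m)}\|_2^2 .
\]

\emph{Step 1: the linear part.} By Lemma~\ref{lem:step} and the Riesz representation theorem, the functional $g\mapsto g(t_i)$ is represented by a non-random $R_i\in\W$ with $\|R_i\|^2\le3N$. Hence $|\ell(g)|\le V\|g\|$ for all $g$, where
\begin{equation}\label{eq:V}
V=\Big\|\frac1n\sum_{i=1}^n\psi(\epsilon_i)R_i\Big\|+2\lambda^{1/2}\|f_o^{(m)}\|_2 .
\end{equation}
The $\psi(\epsilon_i)$ are independent and centred, so the first term has second moment at most $3\tau^2N/n$. Thus $\E\{V^2\}=O(\delta_n)$.

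\emph{Step 2: the remainder.} Let $J_j$ be the set of $i$ for which $t_i$ is interior to $I_j$. Apply (A5) to the tent function of height one with base $I_j$. As $n/N\to\infty$, for all large $n$ we obtain
\begin{equation}\label{eq:count}
|J_j|\ge\frac{n}{2N}-2M_3\ge\frac{n}{4N},\qquad(j=1,\ldots,N).
\end{equation}
Let $Z=n^{-1}\sum_jZ_{J_j}$, so that $\E\{Z\}=O(N/n)=O(\delta_n)$. If $\|g\|^2\le\eta^2/(3N)$, then $|a_j|\le\eta$ for all $j$ by Lemma~\ref{lem:step}. The nonnegativity and monotonicity of the $D_i$, followed by Lemma~\ref{lem:cell} and \eqref{eq:count}, give
\[
\frac1n\sum_{i=1}^nD_i(g(t_i))\ \ge\ \frac1n\sum_{j=1}^N\sum_{i\in J_j}D_i(a_j)\ \ge\ \frac{\xi}{32N}\sum_{j=1}^Na_j^2-Z .
\]
By Lemma~\ref{lem:step} again, $Q(g)\ge c\|g\|^2-Z$ with $c=\min(\xi/128,1/2)$.

\emph{Step 3: convexity.} Put $\Delta=V^2/c^2+2Z/c$. By Steps 1 and 2, simultaneously for all $g$ with $\|g\|^2\le\eta^2/(3N)$,
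\begin{equation}\label{eq:basic}
L_n(f_o-g)-L_n(f_o)\ \ge\ c\|g\|^2-V\|g\|-Z\ \ge\ \frac c2\big(\|g\|^2-\Delta\big).
\end{equation}
Markov's inequality gives $\Delta=O_P(\delta_n)$. Since $N\delta_n\to0$, the event $\{\Delta<\eta^2/(3N)\}$ has probability tending to one. On this event, suppose that a minimizer has $\|f_o-\widehat f_n\|^2>\Delta$. For a suitable $\theta\in(0,1]$, the function $g=\theta(f_o-\widehat f_n)$ then satisfies $\Delta<\|g\|^2\le\eta^2/(3N)$. By convexity,
\[
L_n(f_o-g)\le(1-\theta)L_n(f_o)+\theta L_n(\widehat f_n)\le L_n(f_o),
\]
which contradicts \eqref{eq:basic}. So on this event every minimizer satisfies $\|\widehat f_n-f_o\|^2\le\Delta$, and \eqref{eq:rate} follows.
\end{proof}

\section*{Appendix B: Proofs of the remaining results}

\begin{proof}[Proof of Corollaries~\ref{cor:der} and \ref{cor:super}]
For the first, combine \eqref{eq:rate} with \eqref{eq:interp}. For the second, $m$ integrations by parts give $\langle f_o^{(m)},g^{(m)}\rangle_2=(-1)^m\langle f_o^{(2m)},g\rangle_2$. The last term of \eqref{eq:V} may then be replaced by $2\lambda\|f_o^{(2m)}\|_2$, so that $\Delta=O_P(\lambda^2+N/n)$.
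\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
The loss $\rho(\cdot/\sigma)$ satisfies (A1), (A3) and (A4); let $c$, $\eta$, $V$ and $Z$ refer to it. Existence follows as before. Work on the event that $w=\sigma/\widehat\sigma\in[1/2,2]$, whose probability tends to one. By (B1), the derivative of $x\mapsto\rho(x/\widehat\sigma)-w\rho(x/\sigma)$, which equals $\{\psi(x/\widehat\sigma)-\psi(x/\sigma)\}/\widehat\sigma$, is bounded in modulus by $C|\widehat\sigma-\sigma|$ for a constant $C$. Moreover, (A5) applied to $|g|$ and \eqref{eq:deriv} give $n^{-1}\sum_i|g(t_i)|\le2\|g\|$ for large $n$. Let $\widetilde L_n$ be the objective with scale $\widehat\sigma$. Since $D_i\ge0$, for $\|g\|^2\le\eta^2/(3N)$ we get
\[
\widetilde L_n(f_o-g)-\widetilde L_n(f_o)\ \ge\ \tfrac12Q(g)-2\big(V+C|\widehat\sigma-\sigma|\big)\|g\|\ \ge\ \tfrac12\big(c\|g\|^2-\widetilde V\|g\|-Z\big),
\]
where $\widetilde V=4(V+C|\widehat\sigma-\sigma|)$. As $n^{-2m/(2m+1)}\le h^{2m}+(nh)^{-1}$ for every $h>0$, (B3) yields $\widetilde V^2=O_P(\delta_n)$. Step~3 now applies to the convex function $2\widetilde L_n$.
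\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Each $|J_j|$ is binomial with mean at least $\gamma n/N$. By Chebyshev's inequality and a union bound,
\[
\Pr\Big(\min_j|J_j|<\frac{\gamma n}{2N}\Big)\le\frac{4N^2}{\gamma n}\to0 .
\]
Conditionally on any design outside this event, the proof of Theorem~\ref{thm:rate} applies with the bound $|J_j|\ge\gamma n/(2N)$ in place of \eqref{eq:count}. This changes only the constant $c$, and none of the constants depends on the design.
\end{proof}

\end{document}
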